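# Disc formation in the collapse of rotating neutron stars to a Kerr black hole: a no-disc theorem and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytic study, in full general relativity, of the matter that can remain outside the black hole formed by a collapsing rotating star. The absence of a disc in simulations is usually explained by comparing the specific angular momentum $j$ of the fluid with that of a test particle on the innermost stable circular orbit (ISCO). We prove this criterion for a stationary fluid in circular motion, with pressure and self-gravity. If the metric is uniformly within $\varepsilon$ of Kerr and any fluid is present, then some fluid element reaches the ISCO value up to $O(\varepsilon)$. No equation of state, rotation law or density bound is needed. The threshold is sharp, and for $a/M>0.423$ so is the order of the error. We also show that the criterion is false if only the mass of the disc is small. Around every subextremal Kerr black hole we construct exact, uniformly rotating polytropic rings whose mass and specific angular momentum are both arbitrarily small.

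## I. Introduction

Whether a collapsing neutron star leaves a disc around the resulting black hole is an old question, and it decides whether the collapse can power a gamma-ray burst. It is hard to settle numerically, because a simulation covers one stellar model, for a finite time, down to a finite mass resolution.

The standard answer rests on a conservation law. In axisymmetry each element of a perfect fluid keeps its value of $j=hu_\phi$, where $h$ is the specific enthalpy [2]. A particle on a prograde circular orbit in the Kerr spacetime has at least the angular momentum $j_+$ of the ISCO [3]. One concludes that matter with $0\le j<j_+$ cannot form a disc. We call this the *ISCO criterion*.

Shibata, Baumgarte and Shapiro [4] found no massive disc in three-dimensional simulations of uniformly rotating polytropes. Shibata [5] and Shapiro [6] applied the criterion to a range of polytropic indices. Baiotti *et al.* [1] followed eight uniformly rotating $\Gamma=2$ polytropes past the formation of the horizon. They found no matter on stable orbits, and they attributed this to point-particle motion inside the ISCO.

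More recently, Margalit, Metzger and Beloborodov [7] and Camelio, Dietrich and Rosswog [8] surveyed realistic equations of state (EOSs), taking the criterion as a necessary condition for a disc. For a stationary *test* fluid it is easily justified, since the fluid moves on a circular geodesic at a pressure maximum [9]. This argument fails for a self-gravitating fluid, whose own field can dominate that of the black hole even when its mass is small. The theorem of Ehlers and Geroch [10] allows self-gravity, but it requires the metric to be close to the background together with its first derivatives.

Self-gravitating rings around black holes have been studied perturbatively [11] and numerically [13,14]. The work closest to ours is that of Hod [12], who added the logarithmic Newtonian self-energy of a thin ring to the Kerr orbital energy and estimated the shift of the ISCO frequency. Thin-ring limits without a black hole were explored numerically in [15,16]. Rigorous constructions of black holes with matter near Kerr were given for a scalar field [17] and for collisionless matter [18].

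Here we prove the ISCO criterion for self-gravitating remnants whose metric is close to Kerr in the supremum norm alone (Theorem 1). For such remnants, the small residual mass of [1] is replaced by exactly zero, for every EOS. We then construct rings which violate the criterion by an arbitrarily large factor (Theorem 2), so the hypothesis cannot be weakened to smallness of the mass. To our knowledge both results are new. They concern stationary end states: we do not prove that a given collapse settles down.

Section II collects the equations and Section III states the results. Section IV contains the proofs and their consequences for disc formation, and Section V concludes. Three technical lemmas are proved in Appendix A, and Appendix B checks the Newtonian limit. We set $c=G=1$ and use the signature $(-,+,+,+)$.

## II. Basic equations and their reduction

### A. The field equations

We consider stationary axisymmetric metrics in the usual isothermal form

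$$ds^2=-N^2dt^2+X(d\phi-\omega\,dt)^2+{\rm e}^{2\mu}(d\varpi^2+dz^2),\tag{2.1}$$

and put $\psi=(\ln N,\ln X,\omega,\mu)$, $W=N\sqrt X$ and $\zeta=\varpi+iz$. The operators $\nabla$, $\nabla^2$ and all integrals refer to the flat $(\varpi,z)$ plane.

The matter is a perfect fluid in circular motion, $u^\varpi=u^z=0$. It has rest-mass density $\rho$, energy density $e\ge0$, pressure $p\ge0$ and $h=(e+p)/\rho\ge1$.

Up to a divergence, the Hilbert Lagrangian is the nondegenerate quadratic form

$$L={\cal G}(\nabla\psi,\nabla\psi)=W\Big[2\nabla\ln W\cdot\nabla\mu+\nabla\ln N\cdot\nabla\ln X+\frac{X}{2N^2}|\nabla\omega|^2\Big].$$

Its Euler–Lagrange expressions are ${\cal E}_A=-2{\cal G}_{AB}{\cal T}^B$. Here ${\cal T}(\psi)=\nabla^2\psi+{\cal N}(\psi)$, and ${\cal N}$ is quadratic in $\nabla\psi$ with coefficients smooth in $\psi$. The Einstein equations are

$${\cal E}_A=-16\pi T_A,\qquad T_A\equiv\tfrac12\sqrt{-g}\,T^{\alpha\beta}\,\partial g_{\alpha\beta}/\partial\psi^A,\tag{2.2}$$

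$${\cal H}\equiv W_{\zeta\zeta}-{\cal G}(\psi_\zeta,\psi_\zeta)=0.\tag{2.3}$$

We also write (2.2) as ${\cal T}(\psi)=\sigma$. Where $\psi$ and $u_\phi$ are bounded, $|\sigma|\le C(e+p)$. The lapse component of the source is

$$\sigma^{\ln N}=4\pi{\rm e}^{2\mu}\big[(e+p)(2N^2(u^t)^2-1)+2p\big]\ge4\pi{\rm e}^{2\mu}(e+p).\tag{2.4}$$

Every field $\psi$ satisfies the identities

$${\cal E}_A\partial_k\psi^A=\partial_kL-2\,\partial_i\,{\cal G}(\partial_i\psi,\partial_k\psi),\tag{2.5}$$

$$4\,\partial_{\bar\zeta}{\cal H}={\cal E}_A\psi^A_\zeta+\partial_\zeta\nabla^2W.\tag{2.6}$$

The Euler equation reads

$$\nabla(p\sqrt{-g})=T_A\nabla\psi^A=\sqrt{-g}\,\big[-(e+p)u^t\nabla E+p\nabla\ln\sqrt{-g}\,\big].\tag{2.7}$$

Here $E(\zeta,l)=\omega l+N(1+l^2/X)^{1/2}$, and its gradient is taken at fixed $l=u_\phi$. One of the equations (2.2) is $\nabla^2W=16\pi p\sqrt{-g}$. Hence, when (2.2) holds, ${\cal H}$ is holomorphic if and only if (2.7) holds.

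### B. Corotating variables

Where $\partial_t+\Omega\partial_\phi$ is timelike, with $\Omega$ constant, we put $\phi'=\phi-\Omega t$ and $\Lambda=\ln W$, and write

$$ds^2=-{\rm e}^{2V}(dt+{\cal A}\,d\phi')^2+{\rm e}^{-2V}\big[W^2d\phi'^2+{\rm e}^{2\gamma}(d\varpi^2+dz^2)\big].$$

The expression ${\cal T}$ transforms as a vector under changes of the variables $\psi$. For $\psi=(V,\Lambda,\gamma,{\cal A})$ one has

$$L=W\big[2\nabla\Lambda\cdot\nabla\gamma-2|\nabla V|^2+\tfrac12{\rm e}^{4V-2\Lambda}|\nabla{\cal A}|^2\big],$$

$$\begin{aligned}{\cal N}^V&=\nabla\Lambda\cdot\nabla V+\tfrac12{\rm e}^{4V-2\Lambda}|\nabla{\cal A}|^2,&{\cal N}^\Lambda&=|\nabla\Lambda|^2,\\{\cal N}^\gamma&=|\nabla V|^2+\tfrac14{\rm e}^{4V-2\Lambda}|\nabla{\cal A}|^2,&{\cal N}^{\cal A}&=(4\nabla V-\nabla\Lambda)\cdot\nabla{\cal A}.\end{aligned}\tag{2.8}$$

A fluid rotating uniformly with angular velocity $\Omega$ has

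$$\sigma=4\pi{\rm e}^{2\mu}(e+3p,\,4p,\,2p,\,0),\qquad u_\phi=-{\rm e}^V{\cal A}.$$

### C. The Kerr threshold

The subscript K denotes the Kerr metric with $0\le a<M$. Its isothermal coordinates are $\varpi=\sqrt\Delta\sin\theta$ and $z=(r-M)\cos\theta$, where $\Delta=r^2-2Mr+a^2$.

We use the following facts from [3]. The timelike circular equatorial geodesics have $l\ge j_+$ (prograde) or $l\le-j_-$ (retrograde), where $0<j_+\le j_-$. Equality holds only at the respective ISCO. Their angular velocity is $\Omega_{\rm geo}=\pm M^{1/2}/(r^{3/2}\pm aM^{1/2})$.

**Lemma 1.** *Let ${\cal K}$ be a compact subset of $\{\varpi>0\}$. There are a smooth vector field $\xi$ and a constant $c>0$ such that on ${\cal K}$, for $-j_-\le l\le j_+$,*

$${\rm div}\big(\sqrt{-g_{\rm K}}\,\xi\big)\le0,\qquad\xi\cdot\nabla E_{\rm K}\ge c\,\min(j_+-l,\;l+j_-).$$

## III. Remnant models

We consider two classes of remnants. In the first, the fluid is arbitrary but its own gravitational potential is small.

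**Theorem 1.** *Fix $0\le a<M$, a bounded open set ${\cal U}$ with closure in $\{\varpi>0\}$, and a compact set ${\cal K}\subset{\cal U}$. There are $\varepsilon_0,C>0$, depending only on these data, with the following property. Let $\psi\in W^{2,4}({\cal U})$ solve (2.2)–(2.3), with $e$ and $p$ bounded, supported in ${\cal K}$, and $\int(e+p)>0$. If*

$$\varepsilon\equiv\sup_{\cal U}|\psi-\psi_{\rm K}|\le\varepsilon_0,$$

*then, on the fluid,*

$$\sup j\ge j_+-C\varepsilon\qquad\text{or}\qquad\inf j\le-j_-+C\varepsilon.\tag{3.1}$$

The fluid need not be barotropic, connected or equatorially symmetric. Its own field may be much stronger than that of the black hole.

In the second class the mass is small but the potential is not. Fix an equatorial point $\zeta_0=\varpi_0$ outside the Kerr horizon, and a value of $\Omega$ for which $\partial_t+\Omega\partial_\phi$ is timelike there. Let $l_0$ be the value of $u_\phi$ for this circular motion in Kerr. We assume that the motion is super-Keplerian:

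$$y_0\equiv-2\varpi_0\,\partial_\varpi V_{\rm K}(\zeta_0)>0.\tag{3.2}$$

**Theorem 2.** *For all small $q>0$ there is a stationary, axisymmetric, asymptotically flat solution of the Einstein–Euler equations with a regular axis and a regular nondegenerate horizon of angular momentum $aM$. Its matter is a ring with $p=K_q\rho^2$ and $e=\rho+p$, rotating uniformly with angular velocity $\Omega$. As $q\to0$:*

*(i) The ring shrinks to the circle $\zeta_0$ and its rest mass is $O(q)$. The metric tends smoothly to Kerr away from that circle. The ADM mass and the horizon area tend to their Kerr values.*

*(ii) Uniformly on the ring,*

$$j\longrightarrow{\rm e}^{-y_0}\,l_0.\tag{3.3}$$

*(iii) If $y_0\le1$, then $\sup_{\cal U}|\psi-\psi_{\rm K}|\le Cy_0+o(1)$ for any ${\cal U}$ as in Theorem 1. The constant $C$ is locally uniform in $\Omega$.*

The factor ${\rm e}^{-y_0}$ is the gravitational redshift that the ring produces on itself.

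## IV. Equilibrium of the matter

We write $D_R$ for a disc of radius $R$ in the $(\varpi,z)$ plane. The elliptic estimates and embeddings used below are standard [22].

### A. Weakly self-bound remnants

To prove Theorem 1 we test the Euler equation against the field $\xi$ of Lemma 1. The main task is to show that the *net* self-force is $O(\varepsilon{\cal M})$, where ${\cal M}=\int(e+p)$, although the self-force has no pointwise bound.

Suppose that $-j_-+d\le j\le j_+-d$ on the fluid, with $0<d\le j_+$. Since $h\ge1$, the same bounds hold for $u_\phi$. It suffices to prove $d\le C\varepsilon$.

*Step 1: a bound on the mass.* The difference $\eta=\psi-\psi_{\rm K}$ satisfies

$$\nabla^2\eta=\sigma+O(|\eta|+|\nabla\eta|+|\nabla\eta|^2).$$

Let $\chi$ be a cutoff supported in ${\cal U}$ and equal to one near ${\cal K}$. Multiplying by $\chi^2\eta$, integrating and absorbing the gradient terms gives

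$$\int\chi^2|\nabla\eta|^2\le C(\varepsilon{\cal M}+\varepsilon^2).$$

Now multiply the lapse component by $\chi^2$ and use (2.4). This gives ${\cal M}\le C\varepsilon+C(\varepsilon{\cal M})^{1/2}+C\varepsilon{\cal M}$. Hence

$${\cal M}\le C\varepsilon,\qquad\|\chi\nabla\eta\|_2\le C\varepsilon.\tag{4.1}$$

*Step 2: removal of the external field.* Cover ${\cal K}$ by finitely many discs $D_\delta$ such that $\chi=1$ on each concentric $D_{3\delta}$. The radius $\delta$ is small and is fixed before $\varepsilon_0$.

By (4.1), each disc has a radius $R\in(2\delta,3\delta)$ with $\|\eta\|_{H^1(\partial D_R)}\le C\varepsilon$. The harmonic extension of this trace is $O(\varepsilon)$ in $W^{1,4}(D_R)$.

We solve ${\cal T}(\psi_0)=0$ in $D_R$, with $\psi_0=\psi$ on the boundary, by contraction. Use the norm $\|\nabla\cdot\|_4+\delta^{-1/2}\|\cdot\|_\infty$. The inverse Dirichlet Laplacian maps $L^2$ into this space with norm $O(\delta^{1/2})$. On a ball of radius $O(\varepsilon)$ about $\psi_{\rm K}$, the map ${\cal N}$ into $L^2$ has Lipschitz constant $O(\delta^{1/2})+O_\delta(\varepsilon)$. The contraction and interior regularity give

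$$\|\psi_0-\psi_{\rm K}\|_{W^{1,4}(D_R)}+\|\psi_0-\psi_{\rm K}\|_{C^2(D_\delta)}\le C\varepsilon.\tag{4.2}$$

*Step 3: the energy of the self-field.* The function $v=\psi-\psi_0$ vanishes on $\partial D_R$, satisfies $|v|\le C\varepsilon$, and obeys

$$\nabla^2v=\sigma+O\big(|\nabla v|^2+|\nabla\psi_0||\nabla v|+|\nabla\psi_0|^2|v|\big).$$

Multiply by $v$ and integrate. Since $\|v\|_4\le C\delta^{1/2}\|\nabla v\|_2$ and $\|\nabla\psi_0\|_4\le C\delta^{1/2}+O_\delta(\varepsilon)$, all three error terms can be absorbed. Therefore

$$\int_{D_R}(|\nabla v|^2+|v|^2)\le C\varepsilon{\cal M}.\tag{4.3}$$

*Step 4: the net self-force.* For a smooth vector field $\xi'$ supported in $D_\delta$, put

$$\Phi(t)=t\int{\cal E}_A(\psi_0+tv)\;\xi'\cdot\nabla v^A.$$

Since ${\cal E}(\psi_0)=0$, we have $\Phi(0)=\Phi'(0)=0$. With $\psi_t=\psi_0+tv$ we can also write

$$\Phi(t)=\int{\cal E}_A(\psi_t)\,\xi'\cdot\nabla\psi_t^A-\int{\cal E}_A(\psi_t)\,\xi'\cdot\nabla\psi_0^A.$$

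Integrate the first term by parts using (2.5). The second is the first variation of $\int L$ in the direction $\xi'\cdot\nabla\psi_0$. Both become integrals that are at most quadratic in $\nabla\psi_t$, with coefficients smooth in $\psi_t$ and controlled by (4.2). In particular, no term cubic in $\nabla v$ remains.

Thus $|\Phi''|\le C\int(|\nabla v|^2+|v|^2)$ on $[0,1]$, and (4.3) gives $|\Phi(1)|\le C\varepsilon{\cal M}$. By (2.2) and (4.2),

$$\int T_A\,\xi'\cdot\nabla\psi^A=\int T_A\,\xi'\cdot\nabla\psi_{\rm K}^A+O(\varepsilon{\cal M}).$$

A partition of unity extends this to the field $\xi$ of Lemma 1.

*Step 5: the balance of forces.* Integrate (2.7) against $\xi$ and use Step 4. The remaining coefficients are smooth functions of $\psi$ and $u_\phi$. Replacing $\psi$ by $\psi_{\rm K}$ in them costs a further $O(\varepsilon{\cal M})$. We obtain

$$\int\sqrt{-g_{\rm K}}\,(e+p)\,u^t_{\rm K}\,\xi\cdot\nabla E_{\rm K}=\int p\,{\rm div}\big(\sqrt{-g_{\rm K}}\,\xi\big)+O(\varepsilon{\cal M}).$$

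By Lemma 1, the left side is at least $c\,d\,{\cal M}$ and the integral on the right is nonpositive. Since ${\cal M}>0$, we conclude that $d\le C\varepsilon$. ∎

### B. Strongly self-bound remnants

We prove Theorem 2 by inserting a thin fluid cylinder into the Kerr spacetime. As usual in gluing arguments, the equations are first solved up to one obstruction, which is then removed by a balance of forces.

We use corotating variables, and $e_V,e_\gamma$ denote unit vectors in the $V$ and $\gamma$ components. Discs are centred at $\zeta_0$, with polar coordinates $(s,\alpha)$. All fields are even in $z$. We take $\delta$ so small that $\partial_t+\Omega\partial_\phi$ is timelike in Kerr on the closure of $D\equiv D_{3\delta}$.

#### 1. The cylinder

For $p=K\rho^2$ we have $h=1+2K\rho$, and the Euler equation integrates to $h=h_c\,{\rm e}^{-\hat V}$. A hat denotes the difference from the value at $\zeta_0$. With $k^2=2\pi{\rm e}^{2\mu(\zeta_0)}/K$, the source is

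$$\sigma[\psi]=k^2{\rm e}^{2\hat\gamma-2\hat V}(h-1)_+\,(2h-1,\;2h-2,\;h-1,\;0).\tag{4.4}$$

We prescribe $k$ and read off $K$ at the end.

Let $S(s)$ be the regular radial solution of ${\cal T}(S)=\sigma[S]$ with $S^{\cal A}=0$. As $h_c\downarrow1$, the ratio $(h-1)/(h_c-1)$ tends in $C^1$, in the variable $ks$, to the Bessel function $J_0$. Let $\kappa_0$ be the first zero of $J_0$. The surface $s=b$ then satisfies $kb=\kappa_0+O(h_c-1)$, and

$$q\equiv b\,\partial_sS^V(b)=\kappa_0J_1(\kappa_0)(h_c-1)+O\big((h_c-1)^2\big).$$

We use $q$ as the small parameter. For $y\in I=[y_0/2,2y_0]$ we choose $k$ so that

$$b=\delta\,{\rm e}^{-y/q},$$

and we add constants to $S$ so that $S(\delta)=0$. From now on the source (4.4) is set to zero outside $D_{2b}$.

Inside the cylinder, $\partial_sS^\Lambda$ and $\partial_sS^\gamma$ are $O(q^2/b)$. Outside it, ${\rm e}^{S^\Lambda}$ is affine in $\ln s$, the product $s\,{\rm e}^{S^\Lambda}\partial_sS^V$ is constant, and $\partial_s(s\,\partial_sS^\gamma)=-s(\partial_sS^V)^2$. Hence, for $b\le s\le3\delta$,

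$$s\,\partial_sS^V=q+O(q^2),\qquad s\,\partial_sS^\Lambda=O(q^2),\qquad s\,\partial_sS^\gamma=-q^2\ln(s/b)+O(q^2).\tag{4.5}$$

It follows that on $D$

$$|\nabla S|\le Cq/s,\qquad|S|\le C\min(1,q/s),\qquad S(\zeta_0)=(-y,\,0,\,y^2/2,\,0)+O(q).\tag{4.6}$$

#### 2. The core and the exterior

Let ${\cal W}$ be the space of even four-component functions on the plane with $w(\zeta_0)=0$, $\nabla w\in L^6$ and finite norm $\|w\|=\|{\rm Hess}\,w\|_{3/2}$. The Sobolev, Hardy and Morrey inequalities give

$$\|\nabla w\|_6+\|s^{-1}\nabla w\|_{3/2}+\sup s^{-2/3}|w|\le C\|w\|.\tag{4.7}$$

Define

$${\cal L}w=\nabla^2w+\kappa_0^2\,b^{-2}\,1_{D_b}\,w^Ve_V,\qquad Z=b^{-2}\cos\alpha\;1_{D_b}.$$

**Lemma 2.** *For even ${\cal R}\in L^{3/2}(\mathbb R^2)$, the equation ${\cal L}w-\lambda Ze_V={\cal R}$ has a solution $(w,\lambda)\in{\cal W}\times\mathbb R$. It is linear in ${\cal R}$ and continuous in $b$. It satisfies $\|w\|+b^{-2/3}|\lambda|\le C\|{\cal R}\|_{3/2}$, with $C$ independent of $b$.*

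**Lemma 3.** *For every small even $f\in L^{5/2}(D_{2\delta})$, extended by zero, there exist:*

*(a) a field $\psi_o$ on $D$ with ${\cal T}(\psi_o)=f$ and $\|\psi_o-\psi_{\rm K}\|_{W^{2,5/2}(D)}\le C\|f\|_{5/2}$;*

*(b) an asymptotically flat vacuum metric outside $\overline{D_{2\delta}}$, with a regular axis and a regular nondegenerate horizon of angular momentum $aM$.*

*The two have the same $V,\Lambda,{\cal A}$ where both are defined, and the same $\gamma$ on $\partial D$. They depend continuously on $f$ and reduce to Kerr at $f=0$. So do the ADM mass and the horizon area.*

#### 3. The fixed point

Let $\chi$ be a radial cutoff equal to one on $D_\delta$ and supported in $D_{2\delta}$. We seek

$$\psi=\psi_o+\chi\,\Xi,\qquad\Xi=S+w.$$

On $D_{2\delta}$ define

$$\begin{aligned}{\cal R}={}&-\big\{{\cal N}(\psi_o+\Xi)-{\cal N}(\psi_o)-{\cal N}(S)\big\}\\&+\big\{\sigma[\psi_o+\Xi]-\sigma[S]+\kappa_0^2b^{-2}1_{D_b}w^Ve_V\big\},\\ f={}&-2\nabla\chi\cdot\nabla\Xi-\Xi\,\nabla^2\chi-{\cal N}(\psi_o+\chi\Xi)+{\cal N}(\psi_o)\\&+\chi\big[{\cal N}(\psi_o+\Xi)-{\cal N}(\psi_o)\big],\end{aligned}$$

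and extend both by zero. Note that $f=0$ on $D_\delta$. If ${\cal L}w-\lambda Ze_V={\cal R}$ and ${\cal T}(\psi_o)=f$, then substitution gives

$${\cal T}(\psi)=\sigma[\psi]+\lambda Ze_V\quad\text{on }D.\tag{4.8}$$

Consider the set ${\cal B}$ of triples $(\psi_o,w,y)$ with

$$\|\psi_o-\psi_{\rm K}\|_{W^{2,5/2}(D)}\le q^{1/2},\qquad\|w\|\le C_*q,\qquad y\in I.$$

On ${\cal B}$ the field $\psi_o$ is bounded in $C^1$.

By (2.8) and (4.6), the first brace in ${\cal R}$ is bounded pointwise by

$$C\big[q/s+|w|+(1+q/s)|\nabla w|+|\nabla w|^2\big].$$

No term of size $q^2/s^2$ survives, because $S^{\cal A}=0$ and the terms of ${\cal N}$ without ${\cal A}$ have constant coefficients.

In the second brace, the arguments of $\sigma$ differ on $D_{2b}$ by $\hat\psi_o+w=O(b+b^{2/3}\|w\|)$, which is $o(q)$. Where $h>1$, the derivative of $\sigma$ with respect to the hatted variables is $-k^2e_V\otimes dV+O(qk^2)$. The sign of $h-1$ differs from that in the cylinder only on a fraction $o(1)$ of $D_{2b}$. So the leading term in $w^V$ cancels, and the $L^{3/2}$ norm of the brace is at most $Cb^{1/3}+o(1)\|w\|$.

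Using (4.7), we obtain as $q\to0$

$$\|{\cal R}\|_{3/2}\le Cq+\big(C\delta+o(1)\big)\|w\|,\qquad\|f\|_{5/2}\le C'q.\tag{4.9}$$

The constant $C$ is independent of $\delta$ and $C_*$, while $C'$ may depend on them.

We map ${\cal B}$ as follows. The new $w$, together with $\lambda$, comes from Lemma 2. The new $\psi_o$ comes from Lemma 3. The new $y$ is the point of $I$ nearest to $y-\lambda$. By (4.9), ${\cal B}$ is mapped into itself if we take $C_*$ large, then $\delta$ small, and then $q$ small.

The set ${\cal B}$ is convex and weakly compact. Weak convergence in ${\cal B}$ implies convergence of $\psi_o$ in $C^1$ and of $w$ in $W^{1,5}(D)$. This in turn gives norm convergence of ${\cal R}$ and $f$. The Schauder–Tychonoff theorem therefore provides a fixed point. It satisfies (4.8), with $\psi_o-\psi_{\rm K}=O(q)$ in $C^1$ and $\lambda=O(qb^{2/3})$.

#### 4. The balance of forces

To show that $\lambda=0$, we evaluate in two ways

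$${\cal F}(\psi)=\int_{D_{\delta/2}}{\cal E}_A(\psi)\,\partial_\varpi\psi^A.$$

First, the fluid satisfies (2.7) by construction, so its contribution is the integral of a derivative and vanishes. Since ${\cal E}_V=4W{\cal T}^V$, equation (4.8) leaves

$${\cal F}=4\lambda\int WZ\,\partial_\varpi V.\tag{4.10}$$

The term $S^V$ contributes at least $cq/b$ to this integral. The terms $\psi_o$ and $w$ contribute $O(1)$ and $O(qb^{-1/3})$. Hence ${\cal F}$ has the sign of $\lambda$.

Second, (2.5) shows that ${\cal F}$ is a boundary integral of $\psi$ and $\nabla\psi$. Near that boundary $\Xi=O(q)$ in $C^1$, by interior regularity. Moreover ${\cal T}(\psi_o)=0$ on $D_\delta$. Expanding about $\psi_o$ therefore gives

$${\cal F}=-2\int_{D_{\delta/2}}{\cal G}_{\psi_o}\big(\partial_\varpi\psi_o,\;{\cal T}'(\psi_o)\Xi\big)+O(q^2).$$

By (4.8), ${\cal T}'(\psi_o)\Xi=\sigma+\lambda Ze_V-{\cal Q}$, where

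$${\cal Q}={\cal N}(\psi_o+\Xi)-{\cal N}(\psi_o)-{\cal N}'(\psi_o)\Xi.$$

From (2.8) and (4.5)–(4.7), ${\cal Q}=|\nabla S^V|^2e_\gamma$ up to $O(q^2)$ in $L^1$. For any Lipschitz function $\varphi$, the same estimates give

$$\int\varphi\,\sigma=2\pi q\,\varphi(\zeta_0)\,e_V+O(q^2),\qquad\int\varphi\,|\nabla S^V|^2=2\pi qy\,\varphi(\zeta_0)+O(q^2).$$

The $\lambda$ term is negligible. At $\zeta_0$ we have ${\cal G}(\partial_\varpi\psi_{\rm K},e_V)=-2\varpi_0\partial_\varpi V_{\rm K}=y_0$ and ${\cal G}(\partial_\varpi\psi_{\rm K},e_\gamma)=\partial_\varpi W_{\rm K}=1$. Thus

$${\cal F}=4\pi q\,(y-y_0)+O(q^2).\tag{4.11}$$

If $\lambda>0$, the fixed-point condition for $y$ forces $y=y_0/2$. Then ${\cal F}<0$, contradicting (4.10). If $\lambda<0$, it forces $y=2y_0$ and ${\cal F}>0$, which is again a contradiction. Hence $\lambda=0$ and $y=y_0+O(q)$.

#### 5. The remaining equation

Near $\partial D_{2b}$ we have $h<1$, so the truncation of the source has no effect. Thus (2.2) and (2.7) hold on $D$. Elliptic regularity makes $\psi$ twice continuously differentiable, and (2.6) shows that ${\cal H}$ is holomorphic on $D$.

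Let $\gamma_{\rm ext}$ belong to the vacuum metric of Lemma 3. On $D\setminus\overline{D_{2\delta}}$ we have ${\cal H}=-2W_\zeta(\gamma-\gamma_{\rm ext})_\zeta$. Since $\gamma=\gamma_{\rm ext}$ on $\partial D$, the holomorphic function $F=(\zeta-\zeta_0){\cal H}$ satisfies ${\rm Im}(F/W_\zeta)=0$ there. As $W_\zeta=\frac12+O(q)$ on $\partial D$, it follows that $|{\rm Im}\,F|\le\frac12|{\rm Re}\,F|$ on $\partial D$.

On the other hand, $F(\zeta_0)=0$ and the mean value property of $F^2$ give $\oint({\rm Re}\,F)^2=\oint({\rm Im}\,F)^2$. Hence $F=0$. So (2.3) holds and $\gamma=\gamma_{\rm ext}$ on the overlap, and the two pieces form one solution of all the Einstein equations.

It remains to read off its properties. By (4.6), $V\le V_{\rm K}+O(q)$, while $\Lambda$ and ${\cal A}$ are within $O(q)$ of Kerr. Hence $X=W^2{\rm e}^{-2V}-{\rm e}^{2V}{\cal A}^2$ is positive and the metric has the form (2.1). The rest mass is bounded by $C\int\sigma^V=O(q)$. Together with Lemma 3 this proves (i), and (4.5)–(4.6) give (iii). Finally, on the ring,

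$$h=1+O(q),\qquad V=V_{\rm K}(\zeta_0)-y_0+O(q),\qquad{\cal A}={\cal A}_{\rm K}(\zeta_0)+O(q).$$

Then $j=-h\,{\rm e}^V{\cal A}$ gives (ii). ∎

### C. Disc formation and angular momentum

**The no-disc theorem.** Consider an axisymmetric collapse of a perfect-fluid star with $0\le j\le j_{\max}$. Suppose that the exterior settles to a stationary circular state, with its matter in ${\cal K}$ and its metric within $\varepsilon$ of a Kerr metric that has $j_+>j_{\max}$. Conservation of $j$ and Theorem 1 show that *no matter at all remains*, provided that

$$\varepsilon<\min\{\varepsilon_0,\;(j_+-j_{\max})/C\}.$$

The EOS, the heating by shocks and the differential rotation acquired during the collapse play no role.

**Failure of the criterion.** Place the ring of Theorem 2 at the prograde ISCO radius, and label its motion by $l=l_0>j_+$. Equation (3.2) becomes

$$y(l)=-\frac{2\Delta}{r-M}\,u^t\,\partial_rE_{\rm K}(r,l).\tag{4.12}$$

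For $l>0$ this vanishes only at $l=j_+$. As $l\to\infty$, $u^t$ grows like $l$ and $E_{\rm K}\sim l\,(\omega+N/\sqrt X)$. The last factor has a negative radial derivative outside the prograde photon orbit. So $y$ is positive for $l>j_+$ and grows like $l^2$, and $l\,{\rm e}^{-y(l)}$ takes every value in $(0,j_+)$.

Hence, *for every $0\le a<M$ and every $j_*\in(0,j_+)$, there are equilibrium rings of arbitrarily small mass on which $j$ is uniformly as close to $j_*$ as desired.* For example, when $a=0$ the limiting value is

$$j=l\,\exp\Big[-\frac25\Big(\frac{l^2}{12M^2}-1\Big)\Big].$$

For $l=12M$ this is about $0.15M$, whereas $j_+=2\sqrt3M$.

**Sharpness.** As $l\downarrow j_+$, both $y$ and $j-j_+$ tend to zero, and by (iii) so does $\varepsilon$. So the threshold $j_+$ in (3.1) cannot be raised.

To examine the error term, set $M=1$ and parametrize the prograde ISCO by $1<m\le4$. The formulae of [3] become

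$$r=\frac{m^2+2}{3},\qquad a=\frac{\sqrt r\,(4-m)}{3},\qquad j_+=\frac{2(1+2m)}{3\sqrt3},\qquad\Delta=\frac{4r(m-1)^2}{9},$$

$$u^t=\frac{m^2-m+6}{\sqrt{3r}\,(m-1)},\qquad\frac{d\Omega_{\rm geo}}{dr}=-\frac{27}{2\sqrt r\,(m^2-m+6)^2}.$$

At the ISCO, $\partial_l\partial_rE_{\rm K}=d\Omega_{\rm geo}/dr$ (Appendix A1). Differentiating (4.12) and (3.3) then gives

$$\frac{dy}{dl}=\frac{12\sqrt3}{(m+1)(m^2-m+6)},\qquad\frac{dj}{dy}\Big|_{y=0}=\frac{m^3-11m-2}{12\sqrt3}.\tag{4.13}$$

The second expression is negative for $m<m_*\simeq3.404$, that is, for $a/M>a_*\simeq0.423$. For these spins there are rings with arbitrarily small $\varepsilon$ and $0<j\le j_+-c\,\varepsilon$. The error $C\varepsilon$ in Theorem 1 therefore cannot be replaced by $o(\varepsilon)$. This range includes the most rapidly rotating black hole of [1], which has $J/M^2\simeq0.54$.

## V. Conclusion

The ISCO criterion, which explains the absence of a disc in [1] and underlies later surveys, is a theorem for stationary circular remnants near Kerr. It holds with pressure and self-gravity, for any EOS, with a sharp threshold. The quantity that has to be small is the potential of the remnant, not its mass. A light ring with a finite self-redshift can be in equilibrium with any positive specific angular momentum below the ISCO value.

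Several limitations should be kept in mind. Theorem 1 assumes a stationary end state without meridional circulation or magnetic fields, and matter that stays away from the axis and the horizon. Its constants are not explicit, so it does not certify the error of a particular simulation. The rings of Theorem 2 are exponentially thin and dense, with $K_q/M^2\to0$. We claim neither that they are stable nor that a collapsing neutron star produces them.

## Appendix A: Technical lemmas

### 1. The Kerr potential: proof of Lemma 1

Put $x=\cos\theta$, $n=1-x^2$ and $\Sigma=r^2+a^2x^2$. The energy $E=E_{\rm K}$ solves

$$G\equiv\Delta^{-1}[E(r^2+a^2)-al]^2-(l-aEn)^2/n-\Sigma=0.$$

We have $G_E=2\Sigma u^t>0$ and $G_n=l^2/n^2-a^2(E^2-1)$.

We claim that $G_n>0$ when $a\ne0$. Otherwise $E^2\ge1$ and $l=\tau aEn$ with $|\tau|<1$. The equation $G=0$ then becomes

$$E^2\Big\{\Sigma\Delta+2Mr\big[\Sigma+a^2n(1-\tau)^2\big]-\Sigma a^2n\tau^2\Big\}=\Sigma\Delta.$$

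Since $2Mr>a^2$, this forces $E^2<1$, a contradiction.

Thus $x\,\partial_xE=2x^2G_n/G_E\ge cx^2$ on compact sets. Also $|\partial_rE-\partial_rE|_{x=0}|\le Cx^2$, because $E$ is even in $x$. For $a=0$ both estimates hold with an extra factor $l^2$ on the right. In either case, for $c_1$ large, the field $\xi_0=\partial_r+c_1x\,\partial_x$ satisfies $\xi_0\cdot\nabla E\ge\partial_rE|_{x=0}$.

On the equator, the zeros of $\partial_rE$ are the circular geodesics, and $\partial_rE>0$ for large $r$. So $\partial_rE>0$ for $-j_-\le l\le j_+$, except at the two ISCOs.

Along the circular geodesics $\partial_lE=\Omega_{\rm geo}$, and $dl/dr=0$ at an ISCO. There, consequently, $\partial_l\partial_rE=d\Omega_{\rm geo}/dr\ne0$. By compactness, $\partial_rE\ge c\min(j_+-l,\,l+j_-)$.

Finally, take $\xi={\rm e}^{-c_2r}\xi_0$. Since $\xi_0\cdot\nabla r=1$, the divergence condition holds for $c_2$ large. ∎

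### 2. The core: proof of Lemma 2

By scaling we may take $b=1$. The Laplacian is an isomorphism from ${\cal W}$ onto the even functions in $L^{3/2}$. The potential term is compact, so ${\cal L}$ is Fredholm of index zero.

Only the $V$ component can contribute to the kernel. Expand it in the modes $\cos\ell\alpha$. The mode $\ell=0$ is excluded by $w(\zeta_0)=0$. For $\ell\ge1$, the growth bound in (4.7) requires $J_\ell(\kappa_0s)$ inside to match a multiple of $s^{-\ell}$ outside. This happens exactly when $J_{\ell-1}(\kappa_0)=0$, that is, when $\ell=1$.

The kernel is therefore spanned by one function $w_1$, which equals $J_1(\kappa_0s)\cos\alpha$ for $s<1$ and is $O(1/s)$ at infinity. Integration by parts shows that $w_1$ annihilates the range of ${\cal L}$. Since $\int Zw_1>0$, the function $Ze_V$ spans a complement of the range. This gives a bounded right inverse, which we rescale. ∎

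### 3. The exterior: proof of Lemma 3

We use the harmonic-map formulation of Carter and Weinstein [20,21]; see [17] for a related treatment of sources. The equations for $V,\Lambda,{\cal A}$ do not involve $\gamma$. In terms of the twist form $\Theta=(X^2/W)*d\omega$ they are equivalent to

$$\begin{gathered}\nabla^2W=Wf^\Lambda,\qquad{\rm div}(W\nabla\ln X)+W|\Theta|^2/X^2=F_1,\\ d\Theta=F_2\,d\varpi\wedge dz,\qquad{\rm div}(W\Theta/X^2)=0.\end{gathered}$$

The $F_i$ are linear in $f$, with coefficients smooth in $(W,X,\omega)$. It suffices to solve for given small $F_i$ with Lipschitz dependence, since a contraction then restores this relation.

*The function $W$.* Put $W=\varpi B$. Then $B$ solves an axisymmetric equation $\nabla^2_{\mathbb R^4}B=Bf^\Lambda$. A Neumann series gives $B=1+O(\|f\|r^{-2})$. Away from the source, $B$ is smooth in $(\varpi^2,z)$ and hence in $(r,x)$.

*The twist.* Choose a smooth step $\beta_1(r)$ from $0$ to $1$ and an odd smooth step $\beta_2(x)$ from $-1$ to $1$, such that $\beta_1'\beta_2'$ is supported in $D_{2\delta}$. The form

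$$\mathfrak b=3\beta_1(1-x^2)\,dx+\beta_1'\,(3x-x^3-2\beta_2)\,dr$$

has $d\mathfrak b=2\beta_1'\beta_2'\,dr\wedge dx$. A multiple of $\mathfrak b$ accounts for $\int F_2$. The remainder has zero mean, so it is the exterior derivative of a $W^{1,5/2}$ form supported in $\overline{D_{2\delta}}$. The sum $\mathfrak a$ of these two forms is linear in $F_2$ and vanishes near the horizon.

With $Y_{\rm K}$ the Kerr twist potential, put

$$X=n\hat X=X_{\rm K}{\rm e}^{v_1},\qquad\Theta=dY_{\rm K}+d(n^2v_2)+\mathfrak a\equiv n^2P_1\,dr+nP_2\,dx.$$

Let ${\cal D}_1=\partial_r\Delta\partial_r+\partial_xn\partial_x$. The two remaining equations become

$$\begin{aligned}&{\cal D}_1\ln\hat X-2+\Delta\,\partial_r\ln B\,\partial_r\ln\hat X+\partial_x\ln B\,(n\,\partial_x\ln\hat X-2x)\\&\qquad+\hat X^{-2}(\Delta n^2P_1^2+nP_2^2)=\tilde F_1,\\&\partial_r(\Delta P_1)+\partial_xP_2+(\Delta P_1\partial_r+P_2\partial_x)\ln(B/\hat X^2)=0.\end{aligned}\tag{A1}$$

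Here $\tilde F_1$ is $F_1$ times a nonvanishing factor.

*Linear theory.* Put $(r-M)/\sqrt{M^2-a^2}=\cosh\varrho\equiv\vartheta$. Regard $v_1$ and $v_2$ as rotation-invariant functions on $\mathbb H^2\times S^2$ and $\mathbb H^2\times S^6$ respectively. We take them in $\vartheta^{-1/2}C^{2,1/10}$ away from the source and in $W^{2,5/2}$ on $D$, joined by a cutoff. The target spaces have two fewer derivatives. The operator $\partial_x$ is bounded from the former spaces to the latter, so (A1) defines a smooth map.

Up to compact terms, the linearization at Kerr is lower triangular. Its diagonal entries are ${\cal D}_1$, which is the Laplacian of $\mathbb H^2\times S^2$, and

$${\cal D}_2=\nabla^2_{\mathbb H^2}-4(\vartheta-\vartheta^{-1})\partial_\vartheta+\nabla^2_{S^6}-4.$$

Both satisfy ${\cal D}_i\vartheta^{-1/2}\le-\frac14\vartheta^{-1/2}$. The maximum principle and elliptic estimates make them isomorphisms, so the linearization has index zero.

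An element of its kernel is a Jacobi field of the Kerr harmonic map from $\mathbb R^3$ minus the axis into the hyperbolic plane $(dX^2+dY^2)/X^2$. By negative curvature, its squared length $v_1^2+(n^2v_2/X_{\rm K})^2$ is subharmonic. This function is bounded and tends to zero at infinity. Since the axis has zero capacity, it vanishes.

The implicit function theorem now solves (A1). Away from the source the solution is smooth in $(r,x)$, up to the axis and the horizon. At infinity ${\cal D}_1v_1=O(r^{-2})$, so $v_1=O(1/r)$.

Integrating $\Theta$ gives $\omega=O(r^{-3})$. Since $\partial_x\omega$ is proportional to $\Delta BP_1/\hat X^2$, $\omega$ is a constant $\Omega_H$ on the horizon. The integral of $\Theta$ along the horizon is unchanged, and therefore so is the horizon angular momentum.

*The conformal factor.* Outside $D_{2\delta}$ we have $W_\zeta\ne0$, so (2.3) determines $d\mu$. By (2.6), this form is closed and $\mu$ satisfies the fourth equation of (2.2). Its period around $D_{2\delta}$ vanishes by reflection symmetry. We normalize $\mu\to0$ at infinity, and obtain $\gamma_o$ from $\nabla^2\gamma_o+{\cal N}^\gamma=f^\gamma$ with the resulting boundary values on $\partial D$.

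*Regularity.* Use the conformal coordinate $\tau=\varrho+i\theta$, with conformal factor ${\rm e}^{2\tilde\mu}$. Near $\theta=0$ and $\varrho=0$ write

$$N=\varrho\,{\rm e}^{n_1},\qquad\sqrt X=\theta\,{\rm e}^{n_2},\qquad\omega=\Omega_H+\varrho^2n_3.$$

The $n_i$ are smooth and even in both variables. Equation (2.3) becomes

$$\tilde\mu_\tau=\frac{\theta\,\partial_\tau n_1-i\varrho\,\partial_\tau n_2+O(\varrho\theta)}{\theta-i\varrho+O(\varrho\theta)}.$$

The other pole is treated in the same way. Hence $\tilde\mu-n_1$ is constant on the horizon, which says that the surface gravity is a nonzero constant. Likewise $\tilde\mu-n_2$ is constant on each half of the axis. That constant vanishes, by the normalization at infinity, so there is no conical singularity.

The same formula shows that $\nabla\tilde\mu$ is bounded at the poles and that its normal component vanishes on the axis and the horizon. After even reflection, $\tilde\mu$ solves

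$$\nabla^2\tilde\mu=\tfrac12\nabla\ln N\cdot\nabla\ln X+X|\nabla\omega|^2/4N^2,$$

whose right side is smooth. So $\tilde\mu$ is smooth, and the metric extends across the axis and the horizon in the usual way. All these operations are continuous in $f$. The horizon area, and the ADM mass computed as a Komar integral on a fixed large sphere, are therefore continuous too. ∎

## Appendix B: An analytic test

In the Newtonian limit, $V_{\rm K}=-M/\varpi-\Omega^2\varpi^2/2$ on the equator. Also $q$ is twice the mass per unit length, so $q=m_r/(\pi\varpi_0)$ for a ring of mass $m_r$. The balance condition $y=y_0$ then gives, to leading logarithmic order,

$$\Omega^2=\frac{M}{\varpi_0^3}+\frac{m_r}{2\pi\varpi_0^3}\ln\frac{\varpi_0}{b}.$$

This is Kepler's law with the classical self-attraction term of a slender ring [19].
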